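\documentclass[letterpaper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{Optimal antithickenings of arbitrary trigraphs\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky and King proved that a connected non-degenerate claw-free trigraph has a unique optimal antithickening, and showed how to compute it in $O(m^2)$ time. They left open whether a faster algorithm exists. We give a deterministic algorithm that runs in $O(n+m)$ time, and we remove every hypothesis on the trigraph. The optimal antithickening of an arbitrary trigraph is unique up to isomorphism, and we determine exactly which partitions of the vertex set produce it. In particular, a nonlinear homogeneous pair of cliques, or a proper W-join, can be detected in any graph in linear time.
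\end{abstract}

\section{Homogeneous pairs of cliques in graphs and trigraphs}

In the structure theory of Chudnovsky and Seymour \cite{cs5,cs7}, claw-free and quasi-line graphs are built from simpler objects by {\em thickening}. Each vertex is blown up into a clique, and along a matching the edges between these cliques may be chosen almost freely. This produces {\em homogeneous pairs of cliques}. An algorithm that uses the structure theory typically has to begin by undoing the operation, at least for the {\em nonlinear} pairs, which are those containing an induced $C_4$.

King and Reed \cite{kr08} and, independently, Oriolo, Pietropaoli, and Stauffer \cite{ops} showed that one nonlinear pair can be found in $O(n^2m)$ time. Faenza, Oriolo, and Snels \cite{fos} eliminate all such pairs from an arbitrary graph in $O(n^2m)$ time, plus the time needed to build their replacements. Chudnovsky and King \cite{ck} introduced the {\em optimal antithickening}, which gets rid of all nonlinear pairs while contracting as little as possible. Their main theorem says that it is unique, and can be found in $O(m^2)$ time, for every connected trigraph that is {\em non-degenerate}, meaning either claw-free with $\alpha\geq 3$, or quasi-line and not cobipartite. These routines are used for colouring \cite{kr12}, for finding shortest odd holes \cite{kk}, for domination \cite{hmlw}, and for disconnected cuts \cite{mpl}. To our knowledge $O(m^2)$ is the best published bound even for finding a single nonlinear pair (see \cite[Lemma 8.1]{kr12}). For homogeneous pairs whose sides need not be cliques, Habib, Mamcarz, and de Montgolfier \cite{hmm} give an $O(n^2m)$ algorithm.

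The algorithms of \cite{ck,fos,kr08,ops} all try to grow a pair from each edge in turn. Chudnovsky and King point out that this method cannot beat $m^2$, and raise the question of whether another method can. We show that linear time is possible, and that neither the algorithm nor the uniqueness depends on claw-freeness.

Our main result follows; the terms in it are defined in Sections \ref{sec:def} and \ref{sec:anti}. Throughout, $n$ is the number of vertices and $m$ is the number of adjacent pairs. A {\em flexible module} is a cobipartite module that has at least two anticomponents, none of which is a single vertex. The vertex set of $C_4$ is the simplest example.

\begin{theorem}\label{thm:main}
Let $G$ be any trigraph.
\begin{enumerate}
\item[(a)] The optimal antithickening of $G$ is unique up to isomorphism, and a deterministic algorithm finds it in $O(n+m)$ time.
\item[(b)] If the maximal flexible modules of $G$ have $c_1,\ldots,c_k$ anticomponents, then exactly $\prod_{i=1}^k 2^{c_i-1}$ partitions of $V(G)$ are optimal antithickenings. In particular, the partition is unique if and only if $G$ has no flexible module. A description of all these partitions can be found in $O(n+m)$ time.
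\end{enumerate}
\end{theorem}

The running time is best possible, since the output may be $G$ itself. Connected non-degenerate trigraphs have no flexible module (Proposition \ref{prop:nondeg}), so Theorem \ref{thm:main} contains the theorem of \cite{ck}. Here is a consequence that does not mention trigraphs. A homogeneous pair of cliques is {\em proper}, or a {\em proper W-join}, if every vertex of each side has a neighbour and a non-neighbour in the other side.

\begin{corollary}\label{cor:graphs}
Given any graph $G$, we can do the following in $O(n+m)$ time.
\begin{enumerate}
\item[(a)] Find a homogeneous pair of cliques that is both proper and nonlinear, or determine that $G$ has no pair of either kind.
\item[(b)] Given vertex weights, find an induced subgraph of $G$ that has no proper or nonlinear homogeneous pair of cliques and contains a maximum-weight stable set of $G$.
\end{enumerate}
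\end{corollary}

The bound in \cite{fos} for the corresponding reduction of the stable set problem is $O(n^2m)$.

The rest of this section fixes terminology. In Section \ref{sec:pairs} we express square-connectivity as strong connectivity of a digraph, and show that the maximal vertex sets of square-connected pairs are disjoint in every trigraph. In Section \ref{sec:anti} we use this to describe all optimal antithickenings. Section \ref{sec:alg} contains the algorithm.

\subsection{Trigraphs, modules, and homogeneous pairs}\label{sec:def}

We describe a {\em trigraph} $G$ with vertex set $V=V(G)$ by a symmetric matrix $\mu:V\times V\to\{1,0,-1\}$ with ones on the diagonal and at most one zero in each row. Off the diagonal this is the function $\theta_G$ of \cite{ck}. Distinct vertices $u,v$ are {\em strongly adjacent}, {\em semiadjacent}, or {\em strongly antiadjacent} according as $\mu(u,v)$ is $1$, $0$, or $-1$. They are {\em adjacent} if $\mu(u,v)\geq 0$ and {\em antiadjacent} if $\mu(u,v)\leq 0$. A graph is a trigraph with no semiadjacent pair. Trigraphs are given by adjacency lists in which the semiadjacent pairs are marked, and running times refer to the usual unit-cost RAM.

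A {\em strong clique} is a set of pairwise strongly adjacent vertices. A {\em splitting} of a set $Z$ is a partition of $Z$ into two strong cliques, and $Z$ is {\em cobipartite} if it is a union of two strong cliques. The {\em anticomponents} of $Z$ are the vertex sets of the components of the graph formed by the antiadjacent pairs in $Z$. Four distinct vertices form a {\em square} $v_1v_2v_3v_4$ if cyclically consecutive ones are adjacent, and the pairs $v_1v_3$ and $v_2v_4$ are antiadjacent. We write $\alpha(G)$ for the largest number of pairwise antiadjacent vertices. The trigraph is {\em claw-free} if no vertex has three pairwise antiadjacent neighbours, and {\em quasi-line} if every neighbourhood is cobipartite.

Disjoint nonempty sets $X,Y$ are {\em strongly complete} if $\mu$ equals $1$ on $X\times Y$, {\em strongly anticomplete} if $\mu$ equals $-1$ there, and {\em mixed} otherwise. A vertex $v\notin X$ is {\em mixed on} $X$ if $\{v\}$ and $X$ are mixed. A {\em module} is a nonempty set on which no outside vertex is mixed; in particular $V$ is a module.

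A {\em homogeneous pair of strong cliques} (HPOSC) is a pair $(A,B)$ of disjoint nonempty strong cliques, called its {\em sides}, such that $|A\cup B|\geq 3$ and no vertex outside $A\cup B$ is mixed on either side. Following \cite{ck}, an HPOSC is a {\em square-connected pair} if, whenever a side is partitioned into two nonempty sets, some square in $A\cup B$ meets both sets. A trigraph with no square-connected pair is {\em laminar}. If $(A,B)$ is a square-connected pair, we call $A\cup B$ its {\em support}. A {\em support} of $G$ is any set arising in this way.

\section{Square-connected pairs and their supports}\label{sec:pairs}

For disjoint strong cliques $A$ and $B$, let $D(A,B)$ be the digraph on $A\cup B$ in which, for $a\in A$ and $b\in B$, there is an arc $a\to b$ if $a,b$ are adjacent, and an arc $b\to a$ if they are antiadjacent. For graphs, the strong components of this digraph correspond to the $K+S$ decomposition of bipartite graphs studied by Fouquet, Giakoumakis, and Vanherpe \cite{fgv}; see also \cite{fhmv}.

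Any two vertices on opposite sides are joined by at least one arc, and the directed $2$-cycles are vertex-disjoint. A vertex is mixed on a subset of the opposite side exactly when it has both an in-neighbour and an out-neighbour in that subset. Since both antiadjacent pairs of a square must go between $A$ and $B$, four vertices of $A\cup B$ form a square exactly when they form a directed $4$-cycle.

\begin{proposition}\label{prop:strong}
An HPOSC $(A,B)$ is square-connected if and only if $D(A,B)$ is strongly connected. In that case $|A|,|B|\geq 2$, and every vertex of each side is mixed on the other side.
\end{proposition}

\begin{proof}
Suppose $(A,B)$ is square-connected. Some side has two vertices, so there is a square, and hence both sides have at least two vertices. Separating one vertex from the rest of its side shows that every vertex is in a square, and is therefore mixed on the other side. A strong component $K$ contains every square that it meets. So $K$ meets both sides, and by square-connectivity it cannot divide either side into two nonempty sets. Thus $K=A\cup B$.

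Conversely, suppose $D(A,B)$ is strongly connected, and partition $A$ into two nonempty classes; the argument for $B$ is the same. Take a shortest closed directed walk $a_1b_1\ldots a_kb_k$ that meets both classes, with $a_i\in A$ and indices modulo $k$. Call $i$ a {\em switch} if $a_i$ and $a_{i+1}$ are in different classes. There are at least two switches.

Assume $k\geq 3$ and let $i$ be a switch. If $a_{i+1}\to b_{i-1}$, then $a_ib_ia_{i+1}b_{i-1}$ is a shorter closed walk meeting both classes. Hence $b_{i-1}\to a_{i+1}$, and omitting $a_i$ and $b_i$ leaves a closed walk. By minimality, all $a_j$ with $j\neq i$ lie in the class not containing $a_i$. Now take two switches $i,i'$ and a third index $j$. The switch $i$ puts $a_i$ and $a_j$ in different classes, while the switch $i'$ puts them in the same class. This contradiction shows that $k=2$. As the $2$-cycles are disjoint we have $b_1\neq b_2$, so the walk gives a square meeting both classes.
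\end{proof}

Thus in a square-connected pair, $A$ is precisely the set of vertices outside $B$ that are mixed on $B$, and vice versa. We use this often. The next lemma is a form of \cite[Lemma 11]{ck}.

\begin{lemma}\label{lem:component}
If $(X,Y)$ is an HPOSC and $K$ is a strong component of $D(X,Y)$ with $|K|\geq 3$, then $(K\cap X,K\cap Y)$ is a square-connected pair.
\end{lemma}

\begin{proof}
Both sets are nonempty. A vertex of $X\setminus K$ is strongly complete to $K\cap X$. It is not mixed on $K\cap Y$, since it cannot have arcs both to and from $K$. The same holds with the sides exchanged. So the pair is an HPOSC, and Proposition \ref{prop:strong} applies.
\end{proof}

Different pairs can have the same support, but only in one way.

\begin{lemma}\label{lem:splitting}
A flexible module with $c$ anticomponents has $2^{c-1}$ unordered splittings, and each is a square-connected pair. A support that is not a flexible module has only one unordered splitting that is an HPOSC. In particular, if a support is a module, then all its splittings are square-connected pairs.
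\end{lemma}

\begin{proof}
A splitting is a proper $2$-colouring of the graph of antiadjacent pairs, which gives the count. Every splitting $(A,B)$ of a flexible module is an HPOSC, and each side meets every anticomponent. So any partition of $A$ into two nonempty sets separates two vertices $a,a'$ from different anticomponents. If $b,b'\in B$ are antiadjacent to $a,a'$ respectively, then $aa'bb'$ is a square. The same holds for $B$, so $(A,B)$ is square-connected.

Now let $Z$ be a support that is not a flexible module. By Proposition \ref{prop:strong}, no anticomponent of $Z$ is a single vertex. If $Z$ is a module, it therefore has one anticomponent and one splitting. Otherwise some vertex $v$ is mixed on $Z$. The sides of any HPOSC with union $Z$ must then be the strong neighbours and the strong antineighbours of $v$ in $Z$.
\end{proof}

Chudnovsky and King say that two pairs have {\em skew intersection} if a side of one meets both sides of the other. They show that for square-connected pairs this produces a module, and use non-degeneracy to exclude it \cite[Proposition 4 and Corollary 5]{ck}. We use the module instead to realign one of the pairs.

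\begin{lemma}\label{lem:realign}
Let $(A,B)$ be a square-connected pair with support $Z$, and let $(P,Q)$ be an HPOSC such that $P$ meets both $A$ and $B$. Put $R=Z\setminus(P\cup Q)$. Then
\[
\bigl((A\cap R)\cup(P\cap Z),\ (B\cap R)\cup(Q\cap Z)\bigr)
\]
is a square-connected pair with support $Z$.
\end{lemma}

\begin{proof}
Take $a\in A\cap P$ and $b\in B\cap P$, and let $b'\in B$ be antiadjacent to $a$. Then $b'\notin P$, and $b'$ is strongly adjacent to $b$. So $b'$ is mixed on $P$, and $b'\in Q$. Similarly $Q$ meets $A$. Every vertex of $R$ now has a strong neighbour in each of $P$ and $Q$, and so is strongly complete to $P\cup Q$. Hence the displayed pair is a splitting of $Z$.

By Lemma \ref{lem:splitting} it remains to show that $Z$ is a module. Let $v\notin Z$. If $v\in P\cup Q$, then $v$ has a strong neighbour in each of $A$ and $B$, so it is strongly complete to $Z$. Otherwise $v$ is mixed on none of $A$, $P$, $B$. Since $P$ meets both $A$ and $B$, it is not mixed on $Z$.
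\end{proof}

Once the pairs are aligned, the argument of \cite[Propositions 6 and 8]{ck} shows that supports can be merged.

\begin{proposition}\label{prop:union}
In any trigraph, the union of two intersecting supports is a support. Consequently the inclusion-maximal supports are pairwise disjoint.
\end{proposition}

\begin{proof}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be square-connected pairs with intersecting supports. We may assume $A_1\cap B_2=A_2\cap B_1=\emptyset$. Indeed, this follows from Lemma \ref{lem:realign} if the intersection is skew, and is a matter of naming the sides otherwise. By symmetry we may also assume that there is a vertex $a\in A_1\cap A_2$.

Suppose $B_1\cap B_2=\emptyset$. Then no vertex of $B_1$ is mixed on $A_2$. So every vertex of $A_2$ has the same adjacencies to $B_1$ as $a$, and is mixed on $B_1$. Thus $A_2\subseteq A_1$, and by symmetry $A_1=A_2$. But the vertices of $B_1$ are mixed on $A_1$, a contradiction. Hence $B_1$ meets $B_2$.

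A vertex of $A_2\setminus A_1$ lies outside $A_1\cup B_1$ and is strongly adjacent to $a$, so it is strongly complete to $A_1$. Therefore $A=A_1\cup A_2$ is a strong clique, and likewise so is $B=B_1\cup B_2$. Since $A_1$ meets $A_2$ and $B_1$ meets $B_2$, no vertex outside $A\cup B$ is mixed on $A$ or $B$. Finally, the vertices of $D(A,B)$ are covered by two intersecting strongly connected subdigraphs. By Proposition \ref{prop:strong}, $(A,B)$ is square-connected.
\end{proof}

\section{Thickenings and optimal antithickenings}\label{sec:anti}

It is convenient to regard an antithickening as a partition. An {\em antithickening} of $G$ is a partition $\cP$ of $V$ into nonempty strong cliques, called {\em parts}, such that each part is mixed with at most one other part, its {\em mate}. Two mates form an HPOSC unless both are singletons. The {\em quotient} $G/\cP$ is the trigraph on $\cP$ in which two parts are strongly adjacent, semiadjacent, or strongly antiadjacent according as they are strongly complete, mixed, or strongly anticomplete. In the language of \cite{ck}, $G$ is a {\em thickening} of $G/\cP$, and the parts are the sets $I(v)$.

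An antithickening is {\em optimal} if its quotient is laminar and it has as many parts as possible subject to this. Two antithickenings are {\em isomorphic} if their quotients are.

\subsection{Standard partitions}

Let $Z_1,\ldots,Z_t$ be the maximal supports of $G$. Choose a square-connected pair $(A_i,B_i)$ with support $Z_i$ for each $i$. By Proposition \ref{prop:union}, the sets $A_i$ and $B_i$, together with the remaining vertices as singletons, partition $V$. We call any such partition {\em standard}. We will show that the optimal antithickenings are exactly the standard partitions.

\begin{lemma}\label{lem:standard}
Every standard partition is an antithickening with a laminar quotient.
\end{lemma}

\begin{proof}
Let $P$ be $A_i$ or $B_i$, and let $R$ be a part outside $Z_i$. No vertex of $R$ is mixed on $P$. If $R$ is not a singleton, then also no vertex of $P$ is mixed on $R$. In both cases $P$ and $R$ are not mixed. So the only mixed pairs of parts are the pairs $A_i,B_i$ and the pairs of semiadjacent singletons, and we have an antithickening.

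Suppose the quotient has a square-connected pair $(\cA,\cB)$, and let $A$ and $B$ be the unions of the parts in $\cA$ and in $\cB$. Then $(A,B)$ is an HPOSC of $G$. If a part in $\cA$ has a mate, then in the quotient this mate is outside $\cA$ and mixed on $\cA$, so it belongs to $\cB$. The same holds with the sides exchanged. Thus if $Z_i$ meets $A\cup B$, one of $A_i,B_i$ lies in $A$ and the other lies in $B$, and $Z_i$ induces a strongly connected subdigraph of $D(A,B)$. It follows that each part in $\cA\cup\cB$ lies within one strong component of $D(A,B)$. Each arc of $D(\cA,\cB)$ is witnessed by an arc of $D(A,B)$, so $D(A,B)$ is strongly connected. Hence $A\cup B$ is a support containing at least three parts. This is impossible, since every support lies in some $Z_i$.
\end{proof}

The next lemma extends \cite[Lemma 13]{ck} to all trigraphs. The price is that we may have to change the splitting of the support.

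\begin{lemma}\label{lem:contained}
Let $\cP$ be an antithickening of $G$ with a laminar quotient, and let $Z$ be a support. Then there are a square-connected pair $(A,B)$ with support $Z$, and mates $P,Q\in\cP$, such that $A\subseteq P$ and $B\subseteq Q$.
\end{lemma}

\begin{proof}
Choose $(A,B)$ with support $Z$ so that as few parts as possible meet both sides. Suppose a part $P$ meets both. A vertex of $B$ antiadjacent to a vertex of $A\cap P$ is outside $P$ and mixed on $P$. So $P$ has a mate $Q$, and $(P,Q)$ is an HPOSC. Lemma \ref{lem:realign} gives a pair for which neither $P$ nor $Q$ meets both sides, and no vertex of another part has changed sides. This contradicts our choice. Hence the set $\cA$ of parts meeting $A$ is disjoint from the set $\cB$ of parts meeting $B$.

We claim that if $P\in\cA$ has a mate $Q$, then $Q\in\cB$. Suppose not. Then no vertex of $B$ is mixed on $P$, so $P\neq A$, and all vertices of $P$ have the same adjacencies to $B$. One of them is in $A$, so all are mixed on $B$. Thus $P$ is a proper subset of $A$. If $Q\in\cA$, the same argument gives $Q\subseteq A$, which is impossible because $A$ is a strong clique. So $Q$ is disjoint from $Z$, and all vertices of $A$ have the same adjacencies to $Q$. Since $Q$ is mixed with $P$, it is also mixed with any part that meets $A\setminus P$. Then $Q$ has two mates, a contradiction. This proves the claim, and it also holds with $\cA$ and $\cB$ exchanged.

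Two parts in $\cA$ are not mates and contain a strongly adjacent pair, so $\cA$ is a strong clique of $G/\cP$. So is $\cB$. A part $R\notin\cA\cup\cB$ has no mate in $\cA\cup\cB$, and its vertices are not mixed on $A$ or $B$. Hence in $G/\cP$, the vertex $R$ is not mixed on $\cA$ or $\cB$. Every arc of $D(A,B)$ gives an arc of $D(\cA,\cB)$, so the latter digraph is strongly connected. As $G/\cP$ is laminar, Proposition \ref{prop:strong} forces $|\cA|=|\cB|=1$. These two parts are mates because $A$ and $B$ are mixed.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
For every trigraph $G$, the following hold.
\begin{enumerate}
\item[(a)] The optimal antithickenings are exactly the standard partitions, and every antithickening with a laminar quotient is refined by an optimal one.
\item[(b)] The maximal flexible modules are exactly the maximal supports that are flexible modules.
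\item[(c)] All optimal antithickenings are isomorphic. Their number is $\prod_i 2^{c_i-1}$, where the $c_i$ are the numbers of anticomponents of the maximal flexible modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:contained} to each maximal support. This shows that every antithickening with a laminar quotient is refined by a standard partition. All standard partitions have the same number of parts, so (a) follows from Lemma \ref{lem:standard}.

Every flexible module $M$ is a support, by Lemma \ref{lem:splitting}. For (b) it therefore suffices to show that the maximal support $Z$ containing $M$ is a flexible module. Let $(A,B)$ be a square-connected pair with support $Z$. Since $M$ is not a strong clique, it meets both $A$ and $B$. A vertex outside $Z$ is mixed on none of $A$, $M$, $B$, so $Z$ is a module. A vertex of $Z\setminus M$ has a strong neighbour in $M$, so it is strongly complete to $M$. Thus every anticomponent of $M$ is an anticomponent of $Z$. No anticomponent of a support is a single vertex, so $Z$ is flexible.

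By (b) and Lemma \ref{lem:splitting}, the only freedom in choosing a standard partition is an arbitrary splitting of each maximal flexible module. This gives the count in (c). Whichever splitting of such a module we take, it becomes two semiadjacent vertices whose other adjacencies are those of the module. So the quotient does not depend on the choices, up to isomorphism.
\end{proof}

For comparison with \cite{ck} we record the following fact, which is essentially Lemma 3 of that paper.

\begin{proposition}\label{prop:nondeg}
A connected non-degenerate trigraph has no flexible module.
\end{proposition}

\begin{proof}
Let $M$ be a flexible module in a connected claw-free trigraph $G$. If some vertex is strongly anticomplete to $M$, then by connectivity some such vertex $v$ is adjacent to a vertex $u$ that is strongly complete to $M$. Then $v$ and two antiadjacent vertices of $M$ are three pairwise antiadjacent neighbours of $u$, a contradiction. So every vertex of $V\setminus M$ is strongly complete to $M$, and in particular $V\setminus M$ lies in the neighbourhood of a vertex. Since $M$ is cobipartite, it follows that $\alpha(G)\leq 2$, and that $G$ is cobipartite if it is quasi-line.
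\end{proof}

\section{A linear-time algorithm}\label{sec:alg}

By Theorem \ref{thm:unique}, our task is to find the maximal supports, each with a square-connected pair. We work with the rows of the matrix $\mu$. Vertices $u$ and $v$ {\em agree on} a set $S$ if $\mu(u,w)=\mu(v,w)$ for all $w\in S$, and {\em agree outside} $S$ if they agree on $V\setminus S$.

A {\em box} is a pair $(X,Y)$ of vertex sets, which may overlap. It {\em captures} a support $Z$ if some square-connected pair $(A,B)$ with support $Z$ has $A\subseteq X$ and $B\subseteq Y$. The algorithm has two stages. The first finds boxes that capture all supports and whose squared sizes sum to $O(n+m)$. The second searches each box in time quadratic in its size.

\subsection{Twins, and locating the opposite side}

Let $d(v)$ be the number of entries other than $-1$ in row $v$, including the diagonal entry, and put
\[
N=\sum_{v\in V}d(v)=n+2m.
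\]
Given a numbering of $V$ by $1,\ldots,n$, we encode row $v$ as the string of symbols $2p+\mu(v,p)$, taken over the positions $p$ with $\mu(v,p)\geq 0$ in increasing order. We end the string with the symbol $2(n+1)$, which we regard as having position $n+1$. All these strings can be built in $O(N)$ time, by visiting the vertices in order and appending to the strings of each vertex and its neighbours.

Nonempty strings of total length $O(N)$ over an integer alphabet of size $O(n)$ can be sorted lexicographically in $O(N)$ time \cite[Section 3.2]{ahu}. In particular we can group equal rows in $O(N)$ time, and we can still do so after deleting some symbols from each string and prefixing a label.

Distinct vertices are {\em twins} if they agree on $V$. Twins are strongly adjacent, since the diagonal entries are $1$. Let $G_0$ be the trigraph induced on one vertex from each twin class. Twins have equal columns as well as equal rows, so $G_0$ has no twins.

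\begin{lemma}\label{lem:twins}
The square-connected pairs of $G$ are exactly the pairs obtained from square-connected pairs of $G_0$ by replacing each vertex with its twin class.
\end{lemma}

\begin{proof}
Let $(A,B)$ be square-connected in $G$ and let $a\in A$. The entries of row $a$ in the columns of $B$ are neither all $1$ nor all $-1$. So a twin of $a$ lies outside $B$ and is mixed on $B$, and hence lies in $A$. Thus both sides are unions of twin classes. Each contains at least two classes, since the two vertices that a square has in one side are not twins.

Now consider any two disjoint unions of at least two twin classes each. Adding or deleting a twin does not affect whether they form an HPOSC. It does not affect strong connectivity of their digraph either, as twins have the same in-neighbours and out-neighbours. The lemma follows from Proposition \ref{prop:strong}.
\end{proof}

Until Section \ref{sec:finish} we assume that $G$ has no twins and that $n\geq 2$. Both stages rest on the following observation: the columns of $B$ are necessary, and also sufficient, for telling a vertex of $A$ apart from all other vertices.

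\begin{lemma}\label{lem:rows}
Let $(A,B)$ be a square-connected pair. All vertices of $A$ agree outside $B$, but no $a\in A$ agrees on $B$ with any other vertex of $G$.
\end{lemma}

\begin{proof}
The first statement holds because $A$ is a strong clique on which no vertex outside $A\cup B$ is mixed. Suppose $v$ agrees with $a$ on $B$. Since $a$ is mixed on $B$, the vertex $v$ is outside $B$ and mixed on $B$. Thus $v\in A$, so $v$ agrees with $a$ everywhere, and $v=a$.
\end{proof}

This lets every vertex point towards the opposite side of its pair before any pair is known.

\begin{lemma}\label{lem:locate}
Given a partition $\cW$ of $V$, in $O(N)$ time we can compute a map $f:V\to\cW$ with the following property. For every square-connected pair $(A,B)$ with $B$ contained in a class $W\in\cW$, we have $f(a)=W$ for all $a\in A$.
\end{lemma}

\begin{proof}
Number $V$ so that every class is an interval. Let $r(v)$ be the least $p$ such that no other vertex agrees with $v$ on $\{1,\ldots,p\}$. This exists because there are no twins. Let $f(v)$ be the class containing the vertex $r(v)$.

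Let $a\in A$. By Lemma \ref{lem:rows}, another vertex of $A$ agrees with $a$ at all positions before $\min B$, while no other vertex agrees with $a$ at all positions up to $\max B$. Hence
\[
\min B\leq r(a)\leq\max B,
\]
and so $f(a)=W$.

To compute $r$, sort the strings encoding the rows. Fix $v$ and $p$, and let $\sigma$ consist of the symbols of row $v$ with position at most $p$. A vertex agrees with $v$ on $\{1,\ldots,p\}$ exactly when its string begins with $\sigma$ and continues with a symbol of position greater than $p$. Such strings are consecutive in the sorted list. Therefore, if any other vertex agrees with $v$ on $\{1,\ldots,p\}$, then the predecessor or the successor of $v$ in the list does. So we find the first position at which row $v$ differs from each of these at most two rows, and $r(v)$ is the larger answer. This takes $O(d(v))$ time.
\end{proof}

\subsection{Covering the supports with small boxes}

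\begin{proposition}\label{prop:boxes}
In $O(N)$ time we can find boxes $(X_1,Y_1),\ldots,(X_q,Y_q)$, with $q\leq n$, such that
\begin{enumerate}
\item[(i)] the sets $X_j$ are pairwise disjoint, and so are the sets $Y_j$;
\item[(ii)] every support is captured by one of the boxes; and
\item[(iii)] $\sum_j(|X_j|+|Y_j|)^2\leq 10N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction has three steps.
\begin{enumerate}
\item Build a partition $\cW$ greedily. While unassigned vertices remain, choose one, say $x$, with $d(x)$ minimum, and form a class from all unassigned $y$ with $\mu(x,y)=1$. Here $d$ always refers to $G$. Let $f:V\to\cW$ be the map from Lemma \ref{lem:locate}.
\item Build a partition $\cK$ by putting $y$ and $y'$ in the same class if $f(y)=f(y')$ and they agree outside $f(y)$. For $K\in\cK$, let $W_K$ be the common value of $f$ on $K$. Let $g:V\to\cK$ be the map from Lemma \ref{lem:locate} for this partition.
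\item For each $K\in\cK$, output the box $(X_K,K)$, where $X_K=\{x\in W_K: g(x)=K\}$.
\end{enumerate}
Step 1 needs a bucket sort by $d$ and a scan of the adjacency lists of the chosen vertices. In Step 2 we group the rows, after deleting from row $y$ the entries in $f(y)$ and prefixing the label of $f(y)$. So the time is $O(N)$. Property (i) is immediate.

For (ii), let $(A,B)$ be a square-connected pair. Let $W$ be the first class of $\cW$ to meet $A\cup B$, and let $x$ be the vertex chosen when $W$ was formed. If $x\in A\cup B$, then $W$ contains the side containing $x$. Otherwise $x$ has a strong neighbour in some side, so it is strongly complete to that side, and $W$ contains it. We may thus name the sides so that $A\subseteq W$.

The side $B$ may be spread over several classes of $\cW$, but Step 2 reunites it. Lemma \ref{lem:locate}, applied to $(B,A)$, gives $f(b)=W$ for all $b\in B$. The vertices of $B$ agree outside $A$, and hence outside $W$. So $B$ lies in one class $K\in\cK$, and $W_K=W$. A second application of Lemma \ref{lem:locate} gives $g(a)=K$ for all $a\in A$. Thus $A\subseteq X_K$ and $B\subseteq K$.

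For (iii), suppose the class $W$ was formed from $x$. Then $|W|\leq d(x)\leq d(y)$ for all $y\in W$, and therefore $\sum_{W\in\cW}|W|^2\leq N$. The sets $X_K$ are disjoint and each lies in a class of $\cW$, so $\sum_K|X_K|^2\leq N$. For the same reason $\sum_K|K\cap W_K|^2\leq N$. Any $y,y'\in K\setminus W_K$ satisfy $\mu(y',y)=\mu(y,y)=1$. So the sets $K\setminus W_K$ are disjoint strong cliques, and $\sum_K|K\setminus W_K|^2\leq N$. Using $(s+t)^2\leq 2s^2+2t^2$ twice, we get $\sum_K|K|^2\leq 4N$ and then $\sum_K(|X_K|+|K|)^2\leq 10N$.
\end{proof}

\subsection{Searching a box}

The {\em $X$-classes} of a box $(X,Y)$ are the classes of $X$ under the relation of agreeing outside $Y$. The {\em $Y$-classes} are the classes of $Y$ under the relation of agreeing outside $X$. The recursive procedure $\mathrm{Search}(X,Y)$ carries out the first of the following steps that applies.

\begin{enumerate}
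\item If $|X|\leq 1$ or $|Y|\leq 1$, do nothing.
\item If there are at least two $Y$-classes, let $Y''$ be a smallest one and let $Y'=Y\setminus Y''$. Let $X''$ be the set of vertices of $X$ that agree on $Y''$ with no other vertex of $X$, and let $X'=X\setminus X''$. Call $\mathrm{Search}(X',Y')$ and $\mathrm{Search}(X'',Y'')$. If there is one $Y$-class but there are at least two $X$-classes, do the same with the roles of $X$ and $Y$ exchanged.
\item If $X\cap Y$ contains a vertex $v$, call $\mathrm{Search}(X,Y\setminus\{v\})$.
\item Output $(K\cap X,K\cap Y)$ for every strong component $K$ of $D(X,Y)$ with $|K|\geq 3$.
\end{enumerate}

Every recursive call decreases $|X|+|Y|$, so the procedure terminates.

\begin{proposition}\label{prop:correct}
Every pair output by $\mathrm{Search}(X,Y)$ is square-connected, and every support captured by $(X,Y)$ is contained in the support of an output pair.
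\end{proposition}

\begin{proof}
Suppose a call reaches Step 3 or Step 4. Then all vertices of $X$ agree outside $Y$, and all vertices of $Y$ agree outside $X$. Comparing with the diagonal entry $\mu(u,u)=1$, we obtain
\begin{equation}\label{eq:closed}
\mu(x,u)=1\ \text{ for } x\in X,\ u\in X\setminus Y,\qquad
\mu(y,u)=1\ \text{ for } y\in Y,\ u\in Y\setminus X.
\end{equation}
In Step 4, therefore, $X$ and $Y$ are disjoint strong cliques of size at least two. The column of a vertex outside $X\cup Y$ is constant on $X$ and constant on $Y$. Neither constant is $0$, since a column has at most one zero. So $(X,Y)$ is an HPOSC, and the output pairs are square-connected by Lemma \ref{lem:component}.

Now let $(A,B)$ be a square-connected pair with $A\subseteq X$ and $B\subseteq Y$, and let $Z=A\cup B$. Step 1 does not apply to this box. If Step 4 applies, then $Z$ lies in one strong component of $D(X,Y)$, as required. It remains to show that in Steps 2 and 3, one of the new boxes captures $Z$.

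In Step 2 we may assume by symmetry that there are at least two $Y$-classes. The vertices of $B$ agree outside $A$, so they lie in one $Y$-class. If $B\subseteq Y'$, then the vertices of $A$ agree on $Y''$, and since $|A|\geq 2$ we have $A\subseteq X'$. If $B\subseteq Y''$, then $A\subseteq X''$ by Lemma \ref{lem:rows}.

In Step 3 there is nothing to prove unless $v\in B$, so assume this. Let $M=X\cap Y$. The vertices of $M$ agree outside $M$, and by \eqref{eq:closed} each of them is strongly adjacent to every vertex of $Z\setminus M$. Hence
\[
A^*=(A\setminus M)\cup(B\cap M),\qquad B^*=(B\setminus M)\cup(A\cap M)
\]
is a splitting of $Z$, with $A^*\subseteq X$ and $B^*\subseteq Y\setminus\{v\}$. We must show that it is a square-connected pair. If $Z\subseteq M$, it is just $(B,A)$. Otherwise $Z\cap M$ and $Z\setminus M$ are nonempty and strongly complete. Every vertex of $Z$ is antiadjacent to a vertex of the opposite side, so each of these two sets meets both $A$ and $B$. Let $u\notin Z$. The column of $u$ is constant on $Z\setminus M$ if $u\in M$, and constant on $Z\cap M$ if $u\notin M$. In both cases $u$ has the same adjacency to $A$ as to $B$. So $Z$ is a module, and $(A^*,B^*)$ is square-connected by Lemma \ref{lem:splitting}.
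\end{proof}

Taking $Y''$ to be a smallest class is a version of the familiar smaller-half rule of partition refinement (see \cite{pt}). Here it costs no logarithmic factor, because the work can be charged to the blocks $X'\times Y''$ and $X''\times Y'$, which the recursion discards.

\begin{proposition}\label{prop:time}
Suppose we are given the $X$-classes, the $Y$-classes, and an array holding $\mu$ on $X\times Y$. Then $\mathrm{Search}(X,Y)$ runs in $O((|X|+|Y|)^2)$ time.
\end{proposition}

\begin{proof}
All recursive calls share the array, and each is handed its two partitions into classes. Since $\mu$ takes three values, a partition of a set $S$ can be refined according to the entries in one column in $O(|S|+1)$ time. Let $s=|X|+|Y|$. Deciding which step applies takes $O(s)$ time; to find $X\cap Y$ we mark and then unmark the vertices of $X$. Steps 1 and 4 take $O(s^2)$ time, as strong components can be found in linear time \cite{tarjan}.

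In Step 3, the set $Y\setminus\{v\}$ remains one class, and the new classes of $X$ are obtained by refining according to column $v$. This takes $O(s)$ time, and $s^2-(s-1)^2\geq s$.

In Step 2, again assume that there are at least two $Y$-classes. Put $s'=|X'|+|Y'|$ and $s''=|X''|+|Y''|$, so that $s',s''\geq 1$ and $s=s'+s''$. Put
\[
L=|X'||Y''|+|X''||Y'|\leq s's''.
\]
We find $X''$ by refining the one-class partition of $X$ according to the columns of $Y''$. Since $|Y''|\leq|Y'|$, we have $|X||Y''|\leq L$, so this takes $O(s+L)$ time.

Two vertices of $X'$ agree outside $Y'$ exactly when they are in the same $X$-class and agree on $Y''$. So we obtain the new classes of $X'$ by restricting the old ones and refining according to the columns of $Y''$. In the same way we refine the classes of $X''$ by $Y'$, those of $Y'$ by $X''$, and those of $Y''$ by $X'$. As $\mu$ is symmetric, this reads each of the blocks $X'\times Y''$ and $X''\times Y'$ twice. Thus the step takes $O(s+L)=O(s's'')$ time, and $s^2-(s')^2-(s'')^2=2s's''$.

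In Steps 2 and 3, then, the work outside the recursive calls is at most a constant times the decrease in the sum of the squared sizes of the boxes. The bound follows by induction on $s$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:unique} gives the statements on uniqueness and the count. For the algorithm, we first find a square-connected pair on each maximal support. By Lemma \ref{lem:twins} we may do this in $G_0$ and restore the twins afterwards, at a cost of $O(N)$. So assume for now that $G$ has no twins and that $n\geq 2$.

Compute the boxes $(X_j,Y_j)$ of Proposition \ref{prop:boxes}. For each $j$, fill an array indexed by $X_j\times Y_j$ with $-1$, and enter the other values by scanning the rows of $X_j$ in their sparse form. By properties (i) and (iii), this takes $O(N)$ time in total. We find the $X_j$-classes for all $j$ with one sort: the string of $x\in X_j$ is the label $j$ followed by row $x$ without its entries in $Y_j$. A second sort gives all the $Y_j$-classes. Now run $\mathrm{Search}$ on every box. By Proposition \ref{prop:time} and property (iii), this takes $O(N)$ time.

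By Proposition \ref{prop:correct} and property (ii), all output pairs are square-connected, and every maximal support is the support of one of them. Bucket sort the output pairs by decreasing size, and keep each one whose support is disjoint from the supports already kept. The maximal supports are disjoint, and every other support is a proper subset of one of them. So we keep exactly one pair $(A_i,B_i)$ for each maximal support $Z_i$, and nothing else. The time taken is linear in $n$ and the size of the output, so it is $O(N)$.

After restoring the twins we have a standard partition of $G$, which is optimal by Theorem \ref{thm:unique}. To build the quotient, take the trigraph induced on one representative of each part, and make the representatives of $A_i$ and $B_i$ semiadjacent for every $i$.

Finally, $Z_i$ is a module exactly when the representatives of $A_i$ and $B_i$ agree outside $Z_i$, which we test by scanning their adjacency lists. We find the anticomponents of $Z_i$ from an array holding $\mu$ on $Z_i\times Z_i$. Since the sides are disjoint strong cliques, $\sum_i|Z_i|^2\leq 2N$, so all this takes $O(N)$ time. We now know the maximal flexible modules. The other optimal antithickenings are obtained by exchanging the two sides within any of their anticomponents.
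\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
A square-connected pair is proper and nonlinear by Proposition \ref{prop:strong}. Conversely, if a homogeneous pair of cliques in a graph is proper or nonlinear, then its digraph has a directed cycle. This cycle has length at least four, so Lemma \ref{lem:component} gives a square-connected pair. Hence (a) follows by running the algorithm above.

For (b), compute a standard partition, and shrink each pair $(A_i,B_i)$ as follows. Let $a$ and $b$ be heaviest vertices of $A_i$ and $B_i$. If they are nonadjacent, keep $a$, $b$, and one neighbour of $a$ in $B_i$. If they are adjacent, keep $a$, $b$, and a nonadjacent pair $a'\in A_i$, $b'\in B_i$ of maximum total weight. Delete the rest of $Z_i$, and call the resulting graph $H$. This takes $O(N+\sum_i|Z_i|^2)=O(N)$ time.

A stable set has at most one vertex in each side. Treating one pair at a time, we can replace its vertices in $Z_i$ by kept vertices from the same sides, preserving stability and not decreasing the weight. So $H$ contains a maximum-weight stable set of $G$.

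The kept vertices of $Z_i$ contain no square: in the first case there are only three, and in the second a square with the non-edge $a'b'$ would also have the non-edge $ab$. There is still an edge and a non-edge between the two sides. So the standard partition restricts to an antithickening of $H$ with the same laminar quotient, and no union of two mates contains a square. By Lemma \ref{lem:contained}, $H$ has no support. By the first paragraph, it has no proper or nonlinear pair.
\end{proof}

\section{Conclusion}

Chudnovsky and King observed that two cliques joined by a perfect matching contain $\Theta(m)$ minimal square-connected pairs, which is what makes growing pairs from edges so costly. Our algorithm avoids this because it works downwards from sets known to contain the maximal pairs, and never lists the minimal ones.

Theorem \ref{thm:main} can be substituted wherever their algorithm is used. For instance, the disjoint pairs in \cite[Corollary 2]{ck}, whose contraction reduces a quasi-line graph to a circular interval graph or a composition of linear interval strips, are now found in linear time. The same is true of the optimal antithickening used by the odd hole algorithm of \cite{kk}. Since the input is arbitrary, the reduction can also be applied before one knows that the graph is claw-free.

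We used the assumption that the sides are cliques both to keep a side together in the greedy partition and to make the vertices of a side agree outside the opposite side. It would be interesting to know which other kinds of homogeneous pair can be found by a deterministic linear-time method of this type.

\end{document}
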